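\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Rogers--Ramanujan dissections of lattice theta functions]{Rogers--Ramanujan dissections of lattice theta functions and their minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

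\begin{abstract}
Dixit and Kumar extended an identity from Ramanujan's Lost Notebook by writing a Jacobi theta function as a sum of $s$ products of generalized Rogers--Ramanujan functions. We replace the integer $s$ by an arbitrary positive definite rational $r\times r$ matrix, and their deformation parameter by $2r$ parameters. We then determine how short such a dissection can be. The least number of products of linear combinations of the contiguous Nahm sums involved is a mixed volume of $r$ triangles, and the dissection is unique up to linear relations among the factors. This holds for every $q$ with $0<|q|<1$. In particular, the number $s$ of Dixit and Kumar cannot be lowered, and for a reduced fraction $s/t$ the right number is $\max(s,t)$. We also show that a shortest dissection cannot always be made subtraction-free.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

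On page 27 of the Lost Notebook \cite{lnb}, Ramanujan recorded an identity with two parameters, the most transparent case of which is
\begin{equation}\label{ram}
\sum_{m\ge0}\frac{a^{-2m}q^{m^2}}{(q)_m}\sum_{n\ge0}\frac{a^nq^{n^2/4}}{(q)_n}
+\sum_{m\ge0}\frac{a^{-2m-1}q^{m^2+m}}{(q)_m}\sum_{n\ge0}\frac{a^nq^{(n+1)^2/4}}{(q)_n}
=\frac1{(q)_\infty}\sum_{n\in\Z}a^nq^{n^2/4}.
\end{equation}
As usual, $(x)_n=\prod_{0\le j<n}(1-xq^j)$. We assume $0<|q|<1$ and fix a value of $\log q$. At $a=1$, \eqref{ram} yields a modular relation between the Rogers--Ramanujan functions. Andrews \cite{yesto} proved Ramanujan's entry. Dixit and Kumar \cite[Theorem 1.1]{dk} found that it is the case $s=2$ of
\begin{multline}\label{dk}
\sum_{k=0}^{s-1}\sum_{m\ge0}\frac{a^{-sm-k}q^{(sm+k)^2/(2s)}}{(bq)_m}\sum_{n\ge0}\frac{a^nb^nq^{n(n+2js-2k)/(2s)}}{(q)_n}\\
=\frac1{(bq)_\infty}\sum_{n\in\Z}a^nq^{n^2/(2s)}-(1-b)\sum_{n\ge1}a^nq^{n^2/(2s)}\sum_{l=0}^{n-1}\frac{b^l}{(q)_l},
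\end{multline}
where $s$ is a positive integer, $j=1$ if $k>0$, and $j=0$ otherwise. They call the case $b=1$ a \emph{Rogers--Ramanujan dissection} of the theta function.

There is related earlier work on Durfee rectangles. Andrews \cite{andrews71} expanded the partition generating function into $st$ sums, using rectangles of ratio $s:t$. Bouwknegt \cite{bouwknegt} introduced matrix analogues, called Durfee systems, and showed that each one gives a dissection of a lattice theta function \cite[Corollary 5.2]{bouwknegt}. He listed systems for special matrices, chiefly rank one perturbations of the identity. He also asked for which matrices they exist, how far they are unique, and how short they can be \cite[Section 6]{bouwknegt}. More recently, Zhou \cite{zhou} extended a companion of \eqref{ram} to rational exponents. There theta functions occur as coefficients in a linear transformation formula.

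Two questions arise. \emph{Does \eqref{dk} have an analogue for every positive definite rational quadratic form? If so, how many products are needed?} We answer both.

Let $A$ be a symmetric positive definite $r\times r$ matrix with rational entries. Let $v_1,\dots,v_r$ be the standard basis of $\R^r$, and put
\[
u_i=Av_i,\qquad L=\Z^r+A\Z^r,\qquad \langle\lambda,\mu\rangle=\lambda^TA^{-1}\mu,\qquad Q(\lambda)=\tfrac12\langle\lambda,\lambda\rangle .
\]
The variable $a$ now ranges over the torus $\T=\Hom(L,\C^*)$, and $a^\lambda$ is its value at $\lambda$. The function to be dissected is
\[
\Theta(a)=\sum_{\lambda\in L}a^\lambda q^{Q(\lambda)}.
\]
If $A$ is integral then $L=\Z^r$. So, after rescaling $q$, the theta function of every positive definite rational form is included.

Choose any vectors $p_1,\dots,p_r\in\R^r$. For each $i$, the following table defines five oriented segments and five pairs of weights.
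\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{type }j&\text{segment }J_{i,j}&f_{i,j}(m)&g_{i,j}(n)\\ \hline
1&[0,\ p_i]&c_i^m/(b_iq)_m&b_i^n/(c_iq)_n\\
2&[p_i-u_i,\ 0]&c_i^{m+1}/(b_iq)_m&b_i^nq^n/(c_iq)_n\\
3&[p_i,\ v_i]&c_i^mq^m/(b_iq)_m&b_i^{n+1}/(c_iq)_n\\
4&[p_i,\ p_i+v_i]&\delta_{m,0}&(1-b_i)\sum_{l=0}^nb_i^l/(c_iq)_l\\
5&[-u_i,\ 0]&(1-c_i)\sum_{l=0}^mc_i^l/(b_iq)_l&\delta_{n,0}
\end{array}
\]
For $\tau\in\{1,\dots,5\}^r$, let $\Pi_\tau$ be the parallelepiped $J_{1,\tau_1}+\dots+J_{r,\tau_r}$. Let $\sgn(\tau)\in\{0,\pm1\}$ be the sign of the determinant of its $r$ oriented edges. Take $\eps\in\R^r$ such that $L+\eps$ misses the boundary of every $\Pi_\tau$. Finally, put
\[
\kappa(b,c)=\sum_{n\ge0}\frac{b^nc^nq^{n^2}}{(bq)_n(cq)_n},\qquad\text{so that}\qquad \kappa(b,1)=\frac1{(bq)_\infty}
\]
by Cauchy's identity. Our first main result is the following.

\begin{theorem}\label{main1}
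For $a\in\T$ and $b_i,c_i\in\C\setminus\{q^{-1},q^{-2},\dots\}$,
\begin{multline}\label{maineq}
\sum_{\tau}\sgn(\tau)\sum_{\substack{\alpha\in L\\ \alpha+\eps\in\Pi_\tau}}a^\alpha q^{Q(\alpha)}
\Bigg\{\sum_{m\in\Z_{\ge0}^r}a^{-Am}q^{\frac12m^TAm-\alpha\cdot m}\prod_{i=1}^rf_{i,\tau_i}(m_i)\Bigg\}\\
\times\Bigg\{\sum_{n\in\Z_{\ge0}^r}a^{n}q^{Q(n)+\langle\alpha,n\rangle}\prod_{i=1}^rg_{i,\tau_i}(n_i)\Bigg\}
=\Theta(a)\prod_{i=1}^r\kappa(b_i,c_i).
\end{multline}
\end{theorem}

The sums over $\tau$ and $\alpha$ are finite. Types 4 and 5 generalize the last term of \eqref{dk}, and disappear when all $b_i=c_i=1$. The factors then become the contiguous Nahm sums (see \cite{zagier})
\begin{equation}\label{FG}
F_\alpha=\sum_{m\in\Z_{\ge0}^r}\frac{a^{-Am}q^{\frac12m^TAm-\alpha\cdot m}}{(q)_{m_1}\cdots(q)_{m_r}},\qquad
G_\alpha=\sum_{n\in\Z_{\ge0}^r}\frac{a^{n}q^{Q(n)+\langle\alpha,n\rangle}}{(q)_{n_1}\cdots(q)_{n_r}}\qquad(\alpha\in L).
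\end{equation}
For $I\subset\{1,\dots,r\}$ write $u_I=\sum_{i\in I}u_i$ and $v_I=\sum_{i\in I}v_i$, and let $A_I$ be the principal submatrix. The choice $p_i=0$ gives, for every $A$,
\begin{equation}\label{basic}
\frac{\Theta(a)}{(q)_\infty^r}=\sum_I\sum_{\alpha+\eps\in\Pi_I}a^\alpha q^{Q(\alpha)}F_{\alpha-v_{I^c}}G_{\alpha+u_I},\qquad
\Pi_I=\sum_{i\in I}[-u_i,0]+\sum_{i\notin I}[0,v_i].
\end{equation}
All the signs are positive here, because $\det A_I>0$.

The number of terms in \eqref{maineq} depends on the $p_i$. To describe the optimum, let $\Delta_i$ be the convex hull of $0,u_i,v_i$, and set
\[
N=N(A)=[L:\Z^r]\,\MV(\Delta_1,\dots,\Delta_r).
\]
The mixed volume $\MV$ is the coefficient of $t_1\cdots t_r$ in the volume of $t_1\Delta_1+\dots+t_r\Delta_r$. Let $K$ be the field of rational functions on $\T$. Let $M$ and $M'$ be the $K$-spans of the $F_\alpha$ and of the $G_\alpha$, respectively. Our second main result is the following.

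\begin{theorem}\label{main2}
For every $A$ and every $q$ with $0<|q|<1$, the following hold.
\begin{enumerate}
\item[(i)] Both $M$ and $M'$ have dimension $N$. The $N^2$ products of a basis of $M$ with a basis of $M'$ are linearly independent over $K$.
\item[(ii)] The least $n$ for which
\[
\frac{\Theta(a)}{(q)_\infty^r}=f_1g_1+\dots+f_ng_n,\qquad f_k\in M,\quad g_k\in M',
\]
is $n=N$. For each basis $f_1,\dots,f_N$ of $M$ there is exactly one such choice of $g_1,\dots,g_N$, and it is a basis of $M'$.
\end{enumerate}
\end{theorem}

By (i), any two dissections define the same element of $M\otimes_KM'$. Since $q$ is fixed, the lower bound allows coefficients that depend on $q$ in any manner, infinite products included.

In rank one the two theorems read as follows.

\begin{corollary}\label{rank1}
Let $s\ge t$ be coprime positive integers, $a\ne0$, and $b,c\notin\{q^{-1},q^{-2},\dots\}$. With $j$ as in \eqref{dk},
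\begin{multline*}
\sum_{k=1-t}^{s-t}\ \sum_{m\ge0}\frac{a^{-sm-k}c^{m+j}q^{(sm+k)^2/(2st)}}{(bq)_m}\sum_{n\ge0}\frac{a^{tn}b^nq^{n(tn+2js-2k)/(2s)}}{(cq)_n}
=\kappa(b,c)\sum_{n\in\Z}a^nq^{n^2/(2st)}\\
-(1-b)\sum_{n\ge t}a^nq^{n^2/(2st)}\sum_{l=0}^{\lfloor n/t\rfloor-1}\frac{b^l}{(cq)_l}
-(1-c)\sum_{n\ge1}a^{-n}q^{n^2/(2st)}\sum_{l=0}^{\lceil n/s\rceil-1}\frac{c^l}{(bq)_l}.
\end{multline*}
For $b=c=1$, the number $s$ of products is minimal in the sense of Theorem \ref{main2}.
\end{corollary}

The theorem of Dixit and Kumar is the case $t=c=1$. The first non-integral case, $s/t=3/2$, gives for $b=c=1$
\begin{multline*}
\sum_{m\ge0}\frac{a^{1-3m}q^{(3m-1)^2/12}}{(q)_m}\sum_{n\ge0}\frac{a^{2n}q^{n(n+1)/3}}{(q)_n}
+\sum_{m\ge0}\frac{a^{-3m}q^{3m^2/4}}{(q)_m}\sum_{n\ge0}\frac{a^{2n}q^{n^2/3}}{(q)_n}\\
+\sum_{m\ge0}\frac{a^{-3m-1}q^{(3m+1)^2/12}}{(q)_m}\sum_{n\ge0}\frac{a^{2n}q^{n(n+2)/3}}{(q)_n}
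=\frac1{(q)_\infty}\sum_{n\in\Z}a^nq^{n^2/12}.
\end{multline*}
Under the matrix form of the condition $s\ge t$, a shortest dissection is just as explicit. We write $\mathbf1$ for the identity matrix.

\begin{corollary}\label{large}
Suppose that $A-\mathbf1$ is positive semidefinite, and put $\Pi_I'=\sum_{i\in I}[v_i-u_i,0]+\sum_{i\notin I}[0,v_i]$. For generic $\eps$,
\[
\frac{\Theta(a)}{(q)_\infty^r}=\sum_I\sum_{\alpha+\eps\in\Pi'_I}a^\alpha q^{Q(\alpha)}F_\alpha G_{\alpha+u_I}.
\]
This sum has exactly $N(A)=[L:\Z^r]\det A$ terms.
\end{corollary}

One might expect a shortest dissection always to have this subtraction-free shape. That is false.

\begin{proposition}\label{counter}
Let $A=\left(\begin{smallmatrix}3&2\\2&2\end{smallmatrix}\right)$. Then $N(A)=3$. However, if
\[
\frac{\Theta(a)}{(q)_\infty^2}=\sum_{k=1}^na^{\gamma_k}q^{e_k}F_{\alpha_k}G_{\beta_k}\qquad(\alpha_k,\beta_k,\gamma_k\in L,\ e_k\in\Q)
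\]
identically in $a$ and $q$, then $n\ge4$.
\end{proposition}

Theorem \ref{main1} is proved in Section \ref{sec1} by a mapping degree argument, which takes the place of the choice of a Durfee rectangle. Theorem \ref{main2} is proved in Section \ref{sec2}. There we reduce at a place where $q$ becomes a root of unity, a device from the arithmetic theory of $q$-difference equations \cite{divizio}. The remaining statements are proved in Section \ref{sec3}.

\section{Preliminaries}\label{prelim}

We use the following standard results.

\begin{theorem}[Bernstein \cite{bernstein}; Huber and Sturmfels \cite{hs}]\label{bkk}
Let $S_1,\dots,S_r\subset L$ be finite, and let $V$ be the mixed volume of their convex hulls.
\begin{enumerate}
\item[(a)] For generic complex coefficients, the system $\sum_{s\in S_i}c_{i,s}X^s=0$, $1\le i\le r$, has exactly $[L:\Z^r]V$ solutions $X\in\T$, all simple.
\item[(b)] For generic real heights $\omega_{i,s}$, put $\psi_i(z)=\max_{s\in S_i}(z\cdot s-\omega_{i,s})$. The set $Z$ of $z\in\R^r$ at which each of the $r$ maxima is attained more than once is finite. The sums of subdifferentials $\sum_i\partial\psi_i(z)$, $z\in Z$, are parallelepipeds with disjoint interiors and total volume $V$.
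\end{enumerate}
\end{theorem}

The parallelepipeds in (b) are called the mixed cells.

\begin{theorem}[Siegel, Mahler; see \cite{eg}]\label{unit}
If $S$ is a finite set of primes of a number field, then $x+y=1$ has only finitely many solutions in $S$-units.
\end{theorem}

\begin{lemma}\label{kummer}
Let $\Bbbk$ be an algebraically closed field, $U$ a smooth irreducible variety over $\Bbbk$, and $\phi=(\phi_1,\dots,\phi_e):U\to(\Bbbk^*)^e$ a morphism. Suppose that, for each prime $n\ne\operatorname{char}\Bbbk$, the $\phi_j$ are multiplicatively independent modulo $n$th powers in $\Bbbk(U)^*$. Then the pullback by $\phi$ of any isogeny of tori onto $(\Bbbk^*)^e$, of degree invertible in $\Bbbk$, is smooth and irreducible.
\end{lemma}

\begin{proof}
Let $D$ be the degree. The pullback is \'etale over $U$. It is an image of the \'etale cover obtained by extracting $D$th roots of all the $\phi_j$, and that cover is irreducible by Kummer theory.
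\end{proof}

\section{Proof of the dissection formula}\label{sec1}

A \emph{staircase} is a lattice path from a point $(l,0)$ to a point $(0,k)$, where $k,l\ge0$, with steps $(-1,0)$ and $(0,1)$. For $0<b,c,q<1$, give it the weight $(1-b)(1-c)b^kc^lq^{w}$, where $w$ is the area between the path and the axes. We say that the staircase has, at $(m,n)$, an \emph{event} of
\begin{itemize}
\item type 1 if it visits $(m,n)$;
\item type 2 if it steps from $(m+1,n)$ to $(m,n)$;
\item type 3 if it steps from $(m,n)$ to $(m,n+1)$;
\item type 4 if $m=0$ and $n\ge k$;
\item type 5 if $n=0$ and $m\ge l$.
\end{itemize}

\begin{lemma}\label{stair}
Let $(b,c)=(b_i,c_i)$. The staircases having an event of type $j$ at $(m,n)$ have total weight $q^{mn}f_{i,j}(m)g_{i,j}(n)$. All staircases together have weight $\kappa(b,c)$.
\end{lemma}

\begin{proof}
A path from $(m,n)$ to $(0,k)$, with $k$ arbitrary, is determined by its numbers of upward steps at the abscissae $0,1,\dots,m$. Weight it by $(1-b)b^k$ and by its area above height $n$. The total is
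\[
\frac{(1-b)b^n}{(1-b)(1-bq)\cdots(1-bq^m)}=\frac{b^n}{(bq)_m}.
\]
In the same way, the paths from a point $(l,0)$ to $(m,n)$, weighted by $(1-c)c^l$ and by their area to the right of abscissa $m$, contribute $c^m/(cq)_n$.

For types 1, 2 and 3, the remaining area is a rectangle of size $mn$, $(m+1)n$ and $m(n+1)$, respectively. This gives the first three rows of the table. The staircases ending at $(0,k)$ have weight $(1-b)b^k/(cq)_k$, and those starting at $(l,0)$ have weight $(1-c)c^l/(bq)_l$. This gives the last two rows. Finally, each staircase visits exactly one point $(n,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The weights in the table grow at most exponentially, so all the series converge absolutely and locally uniformly. By analytic continuation in $\log q$, $b_i$ and $c_i$, we may assume that $\log q$ is real and $0<b_i,c_i<1$. We have
\[
Q(\alpha)+\tfrac12m^TAm-\alpha\cdot m+Q(n)+\langle\alpha,n\rangle=Q(\alpha+n-Am)+m\cdot n .
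\]
Hence the coefficient of $a^\lambda q^{Q(\lambda)}$ on the left of \eqref{maineq} is
\begin{equation}\label{coef}
\sum_\tau\sgn(\tau)\sum_{\substack{m,n\\ \lambda+\eps\in n-Am+\Pi_\tau}}\ \prod_{i=1}^rq^{m_in_i}f_{i,\tau_i}(m_i)g_{i,\tau_i}(n_i).
\end{equation}

Fix an $r$-tuple of staircases. To an event of type $j$ at $(m,n)$ of the $i$th staircase, attach the oriented segment $nv_i-mu_i+J_{i,j}$. These segments join end to end. First come those of type 5, then those of types 1, 2 and 3 in their order along the staircase, and then those of type 4. Spending unit time on each, we obtain a piecewise linear curve $\gamma_i:\R\to\R^r$ with
\[
\gamma_i(x)=xu_i+O(1)\quad(x\le0),\qquad \gamma_i(x)=xv_i+O(1)\quad(x\ge0).
\]
Define $\Phi:\R^r\to\R^r$ by $\Phi(x)=\sum_i\gamma_i(x_i)$. Then $\Phi(x)=x^+-Ax^-+O(1)$, where $x^\pm$ are the coordinatewise positive and negative parts of $x$. The map $x^+-Ax^-$ is the one behind the partition theorem of \cite{stw}.

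Let $A_\theta=(1-\theta)A+\theta\mathbf1$ for $0\le\theta\le1$. If $x^+=A_\theta x^-$, then taking the scalar product with $x^-$ gives $x^-=0$, and so $x=0$. By homogeneity and compactness, the maps $x^+-A_\theta x^-$ form a proper homotopy ending at the identity. Thus $\Phi$ is proper of degree one.

By the choice of $\eps$, every preimage of $\lambda+\eps$ is interior to a unit cube on which $\Phi$ is affine and invertible. Such a cube corresponds to a choice of one event from each staircase, say of type $\tau_i$ at $(m_i,n_i)$. Its image is $n-Am+\Pi_\tau$, and the local degree is $\sgn(\tau)$. So the sum of $\sgn(\tau)$, over the choices of events with $\lambda+\eps\in n-Am+\Pi_\tau$, equals $1$.

Multiply this equality by the weights of the $r$ staircases and sum over all $r$-tuples. The order of summation may be changed, since \eqref{coef} converges without its signs. By Lemma \ref{stair}, \eqref{coef} equals $\prod_i\kappa(b_i,c_i)$.
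\end{proof}

\section{Proof of the minimality theorem}\label{sec2}

\subsection{An invariant tensor}
For $\lambda\in L$, let $\sigma_\lambda$ be the translation operator on meromorphic functions on $\T$ with $\sigma_\lambda a^\mu=q^{\langle\lambda,\mu\rangle}a^\mu$. Put $T_\lambda=a^\lambda q^{Q(\lambda)}\sigma_\lambda$. Then
\begin{equation}\label{comm}
T_\lambda T_\mu=T_{\lambda+\mu},\qquad \sigma_\mu T_\lambda=q^{\langle\lambda,\mu\rangle}T_\lambda\sigma_\mu,\qquad\langle u_i,v_j\rangle=\delta_{ij}.
\end{equation}
Also $F_\alpha=\sigma_\alpha F_0$ and $G_\alpha=\sigma_\alpha G_0$. From $(1-q^n)/(q)_n=1/(q)_{n-1}$ we get the usual contiguous relations
\begin{equation}\label{contig}
(\sigma_{-v_i}+T_{-u_i})F_0=F_0,\qquad(\sigma_{u_i}+T_{v_i})G_0=G_0 .
\end{equation}
The group $L$ acts semilinearly on $M\otimes_KM'$ by $D_\lambda=\sigma_\lambda\otimes T_\lambda=T_\lambda\otimes\sigma_\lambda$. The multiplication map $f\otimes g\mapsto fg$ carries $D_\lambda$ to $T_\lambda$.

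\begin{lemma}\label{omega}
There is an $\Omega\in M\otimes_KM'$ which is fixed by every $D_\lambda$ and is mapped to $\Theta/(q)_\infty^r$ by multiplication.
\end{lemma}

\begin{proof}
For generic $\eps$, put
\begin{equation}\label{Om}
\Omega(\eps)=\sum_I\sum_{\alpha+\eps\in\Pi_I}D_\alpha(F_{-v_{I^c}}\otimes G_{u_I}).
\end{equation}
This has the required image by \eqref{basic}, and $D_\lambda\Omega(\eps)=\Omega(\eps-\lambda)$. So it is enough to show that $\Omega(\eps)$ does not depend on $\eps$.

Consider the locally finite $r$-chain in $\R^r$ in which the positively oriented cell $\Pi_I-\alpha$ has coefficient $D_\alpha(F_{-v_{I^c}}\otimes G_{u_I})$. Its multiplicity at $\eps$ is $\Omega(\eps)$. We show that its boundary is zero, so that the multiplicity does not jump across any wall.

Fix $i$ and a partition $J\sqcup J'$ of the other indices. Put
\[
\Pi=\sum_{j\in J}[-u_j,0]+\sum_{j\in J'}[0,v_j],\qquad f=F_{-v_{J'}},\qquad g=G_{u_J}.
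\]
The facet $\Pi-\alpha$ arises from the four cells $\Pi_{J\cup\{i\}}-\alpha$, $\Pi_{J\cup\{i\}}-(\alpha-u_i)$, $\Pi_J-(\alpha+v_i)$ and $\Pi_J-\alpha$. Its coefficient is $(-1)^{i-1}D_\alpha$ applied to
\begin{multline*}
(1-D_{-u_i})(f\otimes\sigma_{u_i}g)+(D_{v_i}-1)(\sigma_{-v_i}f\otimes g)\\
=f\otimes(\sigma_{u_i}+T_{v_i})g-(\sigma_{-v_i}+T_{-u_i})f\otimes g .
\end{multline*}
By \eqref{comm}, $f$ and $g$ satisfy the $i$th relations in \eqref{contig}. So this expression vanishes.
\end{proof}

\subsection{Nahm's equations}
Let $\Bbbk$ be an algebraically closed field, and let $\ell$ be a positive integer invertible in $\Bbbk$. Let $\bar K$ be the function field of $\T_\Bbbk=\Hom(L,\Bbbk^*)$, in the variable $a$. Consider the system
\begin{equation}\label{nahm}
X^{v_i}+a^{-\ell u_i}X^{u_i}=1\qquad(1\le i\le r).
\end{equation}
Let $E$ be the quotient of the group algebra $\bar K[X^\lambda:\lambda\in L]$ by these equations. We call $A$ \emph{indecomposable} if no permutation of the indices splits it into two diagonal blocks. In that case
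\begin{equation}\label{rank}
\operatorname{rank}\{u_i,v_i:i\in S\}>|S|\qquad\text{for }\emptyset\ne S\subsetneq\{1,\dots,r\}.
\end{equation}

\begin{lemma}\label{galois}
There is a finite set $\mathcal P$ of primes, depending only on $A$, such that the following hold if $\operatorname{char}\Bbbk\notin\mathcal P$.
\begin{enumerate}
\item[(a)] $E$ is a separable field extension of $\bar K$ of degree $N$.
\item[(b)] If $n$ is prime and $\lambda\in L\setminus nL$, then $a^\lambda$ is not an $n$th power in $E$.
\item[(c)] Let $A$ be indecomposable. Then the absolute Galois group of $\bar K$ is transitive on ordered pairs $(X,X')$ of distinct solutions of \eqref{nahm}. Moreover, such a pair is determined by $X'/X$.
\end{enumerate}
\end{lemma}

Part (c) is close to Esterov's theorem \cite{esterov} on Galois groups of general sparse systems. We need it over a cover of the coefficient space and in positive characteristic, so we give a direct proof.

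\begin{proof}
Replace the $a^{-\ell u_i}$ by indeterminates $z_i$. Up to translating $X$ and scaling the equations, the resulting system has generic coefficients. By Theorem \ref{bkk}(a), it is finite \'etale of degree $N$ over $\Q(z)$. It is therefore so over $\Z[z][1/H]$ for some nonzero polynomial $H$. Let $\mathcal P$ consist of
\begin{itemize}
\item the primes dividing the content of $H$ or the integer $[L:\Z^r][L:A\Z^r]$;
\item the primes $n$ for which some nonzero $u_i$, $v_i$ or $u_i-v_i$ lies in $nL$.
\end{itemize}
The $a^{-\ell u_i}$ are algebraically independent over $\Bbbk$, so $E$ is an \'etale $\bar K$-algebra of degree $N$.

The map
\[
\iota:\T_\Bbbk^2\to(\Bbbk^*)^{2r},\qquad(a,X)\mapsto(x_i,y_i)_i=(X^{v_i},a^{-\ell u_i}X^{u_i})_i
\]
is an isogeny of degree invertible in $\Bbbk$. The variety \eqref{nahm} is the preimage of the variety $x_i+y_i=1$ $(1\le i\le r)$. The functions $x_i,1-x_i$ satisfy the hypothesis of Lemma \ref{kummer}, so this preimage is irreducible. This proves (a).

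If $n\ne\operatorname{char}\Bbbk$, compose $\iota$ with the isogeny that adjoins $a^{\lambda/n}$. The same argument shows that $E[w]/(w^n-a^\lambda)$ is a field, which gives (b). If $n=\operatorname{char}\Bbbk$, then (b) follows from separability.

In (c) we may assume $A\ne(1)$, since otherwise $N=1$. Then the $2r$ vectors $u_i,v_i$ are distinct up to sign. Indeed, $u_i=\pm v_j$ would force $j=i$ because $A_{ii}>0$, and $(1)$ would be a block of $A$.

Consider the variety of triples $(a,X,t)$ for which both $X$ and $Xt$ solve \eqref{nahm}. Its equations are
\[
x_i+y_i=1=t^{v_i}x_i+t^{u_i}y_i .
\]
Stratify it by the set $S=\{i:t^{u_i}=t^{v_i}=1\}$. For $i\notin S$, the numbers $1,t^{u_i},t^{v_i}$ must be distinct, and
\begin{equation}\label{xieta}
x_i=\xi_i(t):=\frac{1-t^{u_i}}{t^{v_i}-t^{u_i}},\qquad y_i=\eta_i(t):=\frac{1-t^{v_i}}{t^{u_i}-t^{v_i}} .
\end{equation}
So the stratum has dimension at most $r-\operatorname{rank}\{u_i,v_i:i\in S\}+|S|$. By \eqref{rank}, only two strata can dominate the $a$-torus: the one with $t=1$, and the one with $S=\emptyset$. On the latter, $a$ and $t$ determine every $X^{v_i}$ and $X^{u_i}$, and hence $X$. This is the second assertion of (c).

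For the first assertion we must show that the stratum $S=\emptyset$ is irreducible. It is the pullback of $\iota$ by \eqref{xieta}. By Lemma \ref{kummer}, it suffices to prove that the $\xi_i,\eta_i$ are independent modulo $n$th powers for each prime $n$.

Suppose that $\prod_i\xi_i^{k_i}\eta_i^{l_i}$ is an $n$th power and that $I=\{i:(k_i,l_i)\not\equiv(0,0)\bmod n\}$ is not empty. Write $[w]=[-w]$ for the divisor of $1-t^w$ on $\T_\Bbbk$. Then
\begin{equation}\label{div}
\sum_{i\in I}\big(k_i[u_i]+l_i[v_i]\big)\equiv\sum_{i\in I}(k_i+l_i)[u_i-v_i]\pmod n .
\end{equation}
The distinct symbols occurring here are linearly independent modulo $n$. For if $w=gw_0$ with $w_0$ primitive in $L$, then $[w]$ is the sum of the reduced hypersurfaces $t^{w_0}=\zeta$ with $\zeta^g=1$, and a primitive $g$th root does not occur for smaller $g$.

The left side of \eqref{div} involves at least $|I|$ symbols, and the right side at most $|I|$. So for each $i\in I$ exactly one of $k_i,l_i$ is nonzero modulo $n$. Call it $e_i$, and put $(w_i,w_i')=(u_i,v_i)$ or $(v_i,u_i)$ accordingly. There is then a permutation $\pi$ of $I$ with
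\[
w_i'-w_i=\epsilon_iw_{\pi(i)},\qquad\epsilon_i=\pm1,\qquad e_{\pi(i)}\equiv e_i\pmod n .
\]
Applying \eqref{rank} to a cycle of $\pi$ shows that this cycle contains every index. Hence $w_1,\dots,w_r$ is a basis of $L$, and all the $e_i$ are congruent. It follows that
\[
\prod_{i=1}^r\frac{1-t^{w_i}}{t^{w_i'}-t^{w_i}}=\pm t^{-\nu},\qquad\nu=\sum_{i:\,\epsilon_i=1}w_{\pi(i)},
\]
is an $n$th power. Thus $\nu\in nL$, which forces $\epsilon_i=-1$ for all $i$. But then $\sum_iw_i'=0$. This is impossible, because $\det(w_1',\dots,w_r')$ is a principal minor of $A$.
\end{proof}

\subsection{Reduction to a root of unity}
Fix a positive integer $d$ with $dQ(L)\subset\Z$, and put $\rho=q^{1/d}$.

\begin{lemma}\label{place}
There is a non-archimedean absolute value $\|\cdot\|$ on $\C$, with residue characteristic outside $\mathcal P$, such that $\|\rho\|=1$ and the residue of $\rho$ has finite order $\ell$ prime to $d$. If $q$ is transcendental, we can take $\ell=1$ and residue characteristic zero.
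\end{lemma}

\begin{proof}
A non-archimedean absolute value extends to any larger field, so it suffices to work in $\Q(\rho)$. If $\rho$ is transcendental, use the $(\rho-1)$-adic absolute value.

Otherwise, let $S$ consist of the primes of $\Q(\rho)$ above $\mathcal P$ and those at which $\rho$ or $1-\rho$ is not a unit. The powers of $\rho$ are distinct. By Theorem \ref{unit}, there is a prime number $\ell>d$ for which $1-\rho^\ell$ is not an $S$-unit. Use a prime outside $S$ that divides $1-\rho^\ell$.
\end{proof}

From now on, $\Bbbk$ is the residue field of this absolute value, and $\ell$ is as in the lemma. Extend $\|\cdot\|$ to $K$ by $\|\sum c_\lambda a^\lambda\|=\max\|c_\lambda\|$. Let $\cO\subset K$ be the valuation ring. Its residue field is $\bar K$. Each $\sigma_\lambda$ is an isometry of $K$, and
\begin{equation}\label{contract}
\|\sigma_{\ell\lambda}c-c\|\le\|\rho^\ell-1\|\,\|c\|\quad(c\in K),\qquad\|\rho^\ell-1\|<1 .
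\end{equation}
Let $M^\circ$ and $M'^\circ$ be the $\cO$-spans of the $F_\alpha$ and of the $G_\alpha$. The next proof adapts the Canny--Emiris determinant \cite{ce} to difference equations. See \cite{ps} for the commutative counterpart of the statement.

\begin{lemma}\label{span}
Each of $M^\circ$ and $M'^\circ$ is generated over $\cO$ by $N$ of the series \eqref{FG}.
\end{lemma}

\begin{proof}
We treat the $G_\alpha$. For the $F_{-\alpha}$, interchange $u_i$ with $v_i$ and $a$ with $a^{-1}$. Applying $\sigma_\beta$ to \eqref{contig} gives
\begin{equation}\label{rec}
G_\beta-G_{\beta+u_i}-q^{Q(v_i)+\langle\beta,v_i\rangle}a^{v_i}G_{\beta+v_i}=0 .
\end{equation}
Choose a generic $\omega\in\R^r$, and give $a^\lambda$ the degree $\omega\cdot\lambda$. The three terms of \eqref{rec} have shifts $(s_{i0},s_{i1},s_{i2})=(0,u_i,v_i)$. Their coefficients have degrees $(\omega_{i0},\omega_{i1},\omega_{i2})=(0,0,\omega_i)$. Any system of heights can be brought to this form by adding constants and a common linear function. So Theorem \ref{bkk}(b) applies to $\psi_i(z)=\max_j(z\cdot s_{ij}-\omega_{ij})$.

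Take $C$ larger than $|z|$ for all $z\in Z$. For a positive integer $R$, put
\[
\psi(z)=R\max(0,|z|-C)+\psi_1(z)+\dots+\psi_r(z).
\]
Let $h$ and $h_i$ be the Legendre transforms of $\psi$ and $\psi-\psi_i$. The domain of $h$ is the sum $P$ of $\Delta_1,\dots,\Delta_r$ and the ball of radius $R$. The domain of $h_i$ is the same sum without $\Delta_i$. Choose $\eps$ so that, for every $R$, the set $L+\eps$ misses the boundaries of these domains, the boundaries of the mixed cells, and the null sets where the convex functions $h_i$ are not differentiable. The set $B$ of those $\alpha\in L$ for which $\alpha+\eps$ lies in a mixed cell has $N$ elements and does not depend on $R$.

Let $\mathcal E=\{\alpha\in L\setminus B:\alpha+\eps\in P\}$. For $\alpha\in\mathcal E$, choose $z$ with $\alpha+\eps\in\partial\psi(z)$. Since $\alpha\notin B$, we have $z\notin Z$. So for some $i$ the maximum $\psi_i(z)$ is attained at a single $j$. Put $g=\alpha+\eps-s_{ij}$. Then $g\in\partial(\psi-\psi_i)(z)$, and therefore
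\[
\nabla h_i(g)=z,\qquad h(\alpha+\eps)=h_i(g)+\omega_{ij}.
\]
Assign to $\alpha$ the relation \eqref{rec} with this $i$ and with $\beta=\alpha-s_{ij}$. Call its $j$th term the leading one.

Another term of that relation has index $\alpha'=\beta+s_{ij'}$ with $j'\ne j$, and $\alpha'+\eps=g+s_{ij'}\in P$. If $z'$ attains the supremum defining $h(\alpha'+\eps)$, then
\[
h(\alpha'+\eps)=\big(z'\cdot g-(\psi-\psi_i)(z')\big)+\big(z'\cdot s_{ij'}-\psi_i(z')\big)\le h_i(g)+\omega_{ij'} .
\]
Equality would force $z'=z$ and then $j'=j$. Hence
\begin{equation}\label{dom}
\omega_{ij'}-h(\alpha'+\eps)>\omega_{ij}-h(\alpha+\eps).
\end{equation}

The assigned relations form a square linear system over $\cO$ for the $G_\alpha$, $\alpha\in\mathcal E$. The right-hand sides lie in the $\cO$-span of the $G_\beta$, $\beta\in B$. Expand the determinant, and in each term sum \eqref{dom} over the rows where a non-leading coefficient is taken. The values of $h$ cancel. So the product of the leading coefficients is the only term of least degree. It has the form $\pm\rho^ea^\lambda$, and so the determinant is a unit of $\cO$. Now apply Cramer's rule and let $R\to\infty$.
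\end{proof}

Finitely generated torsion-free modules over a valuation ring are free. Thus $M^\circ$ is free, and $\bar M=M^\circ\otimes_\cO\bar K$ has the same dimension as $M$. For the same reason, if $W\subset M$ is a subspace then $W\cap M^\circ$ is a direct summand of $M^\circ$. Its image $\bar W\subset\bar M$ therefore has the same dimension as $W$. We use the same notation in $M'$, and in $\End_K(M)$ with the lattice $\End_\cO(M^\circ)$. A subspace is \emph{stable} if it is preserved by all the $\sigma_\lambda$, which act on $\End_K(M)$ by conjugation.

\begin{lemma}\label{simple}
Let $X^\lambda$ act as $\sigma_{-\ell\lambda}$ on $\bar M$, and as $T_{\ell\lambda}$ on $\bar M'$. Then $\bar M$ and $\bar M'$ are one-dimensional vector spaces over $E$. Consequently $M$ and $M'$ have dimension $N$, and neither has a proper nonzero stable subspace.
\end{lemma}

\begin{proof}
After reduction, $\sigma_{\ell\lambda}$ is $\bar K$-linear, $T_{\ell\lambda}=a^{\ell\lambda}\sigma_{\ell\lambda}$, and both commute with every $\sigma_\alpha$. The two operators in each relation \eqref{contig} commute up to the factor $q$, whose residue is a primitive $\ell$th root of unity. By the $q$-binomial theorem, the $\ell$th power of their sum reduces to the sum of their $\ell$th powers.

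So \eqref{nahm} holds on the residues of $F_0$ and $G_0$, and hence on all of $\bar M$ and $\bar M'$. These spaces are nonzero, and have dimension at most $N=[E:\bar K]$ by Lemma \ref{span}. Thus they are lines over $E$. The reduction of a stable subspace is an $E$-subspace, which proves the last assertion.
\end{proof}

We may now regard $E$ as a subfield of $\End_{\bar K}(\bar M)$ equal to its own centralizer.

\begin{lemma}\label{scalar}
If $W\subset\End_K(M)$ is stable and $\bar W\subset E$, then $W$ consists of scalars.
\end{lemma}

\begin{proof}
Give $\End_K(M)$ the maximum norm with respect to an $\cO$-basis of $M^\circ$. Put
\[
\delta_\lambda\phi=\sigma_{\ell\lambda}\phi\sigma_{-\ell\lambda}-\phi,\qquad
\mathcal A=\{\phi:\delta_\lambda^n\phi\to0\text{ as }n\to\infty,\text{ for every }\lambda\in L\}.
\]
Every element $\phi$ of an $\cO$-basis of $W\cap\End_\cO(M^\circ)$ has $\|\delta_\lambda\phi\|<1$. Together with \eqref{contract}, this makes $\delta_\lambda$ a strict contraction of $W$. So $W\subset\mathcal A$, and likewise $K\subset\mathcal A$. It remains to show that $\mathcal A=K$.

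We have $\delta_\lambda(\phi\phi')=(\delta_\lambda\phi)\phi'+\phi\,\delta_\lambda\phi'+(\delta_\lambda\phi)(\delta_\lambda\phi')$. So $\delta_\lambda^n(\phi\phi')$ is a sum of terms $(\delta_\lambda^i\phi)(\delta_\lambda^j\phi')$ with $i+j\ge n$. By the ultrametric inequality, $\mathcal A$ is a $K$-algebra. It is clearly stable.

The reduction of $\delta_\lambda$ is semisimple, since $E/\bar K$ is separable. It is nilpotent on $\bar{\mathcal A}$, and hence zero there. Thus $\bar{\mathcal A}$ is a subalgebra of $E$, and so a subfield. It follows that the norm is multiplicative on $\mathcal A$. By comparing dimensions, a lift of a primitive element of $\bar{\mathcal A}$ generates $\mathcal A$ over $K$. Therefore $\mathcal A$ is a finite field extension of $K$, to which all the $\sigma_\lambda$ extend.

The branch locus of this extension is a proper closed subset of $\T$, invariant under the translations $\sigma_\lambda$. These translations form a Zariski dense subgroup, since $q^{\langle\mu,\mu\rangle}\ne1$ for $\mu\ne0$. So the branch locus is empty. A connected finite covering of $\T$ is an isogeny. Hence, if $\mathcal A\ne K$, there is a $\phi\in\mathcal A$ with $\phi^n=a^\lambda$, where $n$ is prime and $\lambda\notin nL$. Then $\|\phi\|=1$, and the residue of $\phi$ contradicts Lemma \ref{galois}(b).
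\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The dimensions were found in Lemma \ref{simple}. The smallest subspace $M_0\subset M$ with $\Omega\in M_0\otimes M'$ is nonzero and stable, by Lemma \ref{omega}. So $M_0=M$, and $\Omega$ has rank $N$. The map $\phi\mapsto(\phi\otimes1)\Omega$ is therefore an isomorphism from $\End_K(M)$ onto $M\otimes_KM'$. It carries conjugation by $\sigma_\lambda$ to $D_\lambda$. Let $W\subset\End_K(M)$ be the stable subspace corresponding to the kernel of multiplication. Since $\Theta\ne0$, $W$ contains no nonzero scalar. For (i) we must show that $W=0$, and we may assume $N\ge2$.

First let $A$ be indecomposable. Over a separable closure of $\bar K$, the space $\bar M$ splits into $N$ lines indexed by the solutions $X_1,\dots,X_N$ of \eqref{nahm}, and $E$ spans the diagonal matrices. Conjugation by $X^\lambda$ multiplies the $(j,k)$ matrix unit by $(X_j/X_k)^\lambda$. By Lemma \ref{galois}(c), these characters are distinct for $j\ne k$, and the Galois group permutes the corresponding lines transitively. So either $\bar W\subset E$, or $\bar W$ contains every off-diagonal matrix unit after extension of scalars.

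In the first case $W=0$ by Lemma \ref{scalar}. In the second, let $W^\perp$ be the orthogonal complement of $W$ for the trace form. It is stable, and its reduction lies in $E$. By Lemma \ref{scalar}, $W$ has codimension at most one. This is impossible, because the image of multiplication contains $G_0M$, which has dimension $N\ge2$.

Now let $A=A_1\oplus A_2$. Then $\T=\T_1\times\T_2$ and $N(A)=N(A_1)N(A_2)$. Each series \eqref{FG} is the product of a series for $A_1$ and a series for $A_2$. Given a linear relation among the $N^2$ products of basis elements, clear denominators. Apply (i) for $A_1$ with the $\T_2$-variable fixed, and then apply (i) for $A_2$. All the coefficients vanish. This proves (i) by induction on $r$.

By (i), an identity as in (ii) is equivalent to $\sum_kf_k\otimes g_k=\Omega$. Since $\Omega$ has rank $N$, (ii) follows.
\end{proof}

\begin{remark}
The linear systems in Lemma \ref{span} have entries in $\Z[\rho^{\pm1}][a^\lambda:\lambda\in L]$, and they are nonsingular for every $q$. Use them to eliminate all but $N$ of the $F_\alpha$ from \eqref{basic}. The result is a single $N$-term dissection valid for all $q$, with coefficients rational in $a$ and $q^{1/d}$.
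\end{remark}

\section{Proofs of the corollaries and of Proposition \ref{counter}}\label{sec3}

\begin{proof}[Proof of Corollary \ref{rank1}]
Take $A=(s/t)$, so that $L=\frac1t\Z$, and write $a$ for $a^{1/t}$. Use Theorem \ref{main1} with $p_1=1$ and $\eps=1/(2t)$. Type 3 is degenerate. Put $\alpha=-k/t$. Type 1 gives the terms with $1-t\le k\le0$, and type 2 those with $1\le k\le s-t$. For type 4 we have $t\le-k\le2t-1$, and for type 5 we have $1\le k\le s$. Moved to the right-hand side, these give the two subtracted sums. Finally, $\Delta_1=[0,s/t]$, so $N=s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
Take $p_i=v_i$ and $b_i=c_i=1$ in Theorem \ref{main1}. Only types 1 and 2 survive, and $\Pi_I'$ has determinant $\det(A-\mathbf1)_I\ge0$. The number of terms is
\[
[L:\Z^r]\sum_I\det(A-\mathbf1)_I=[L:\Z^r]\det A .
\]
This is at least $N$ by Theorem \ref{main2}. It is at most $N$ because $[0,u_i]\subset\Delta_i$ and mixed volumes are monotone.
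\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
The outer normals of $\Delta_2$, scaled by the edge lengths, are $(2,-2)$, $(-1,2)$ and $(-1,0)$. The support function of $\Delta_1$ takes the values $2$, $1$ and $0$ on them. So $N=3$.

Suppose the identity holds. Take $q$ transcendental, $d$ with all $de_k\in\Z$, and $\ell=1$ and $\operatorname{char}\Bbbk=0$ in Lemma \ref{place}. By Theorem \ref{main2}(i), the tensor $\sum_ka^{\gamma_k}q^{e_k}F_{\alpha_k}\otimes G_{\beta_k}$ equals \eqref{Om}. Identify $\bar M$ and $\bar M'$ with $E$ by means of the residues of $F_0$ and $G_0$. Then $F_\alpha$ reduces to $X^{-\alpha}$, and $G_\beta$ to $(X/a)^\beta$. Reducing the two tensors and multiplying in $E$, we find, with $x_i=X^{v_i}$,
\[
\sum_{k=1}^na^{\gamma_k-\beta_k}X^{\beta_k-\alpha_k}=x_1x_2+3(1-x_1)x_2+2x_1(1-x_2)+2(1-x_1)(1-x_2).
\]
This identity has integer coefficients, so it holds at all positive real solutions $(a,X)$ of \eqref{nahm}. These are parametrized by $(x_1,x_2)\in(0,1)^2$. There each term on the left has the form $\phi=\prod_ix_i^{\mu_i}(1-x_i)^{\nu_i}$ with rational exponents.

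The terms are positive and their sum is bounded, so all the exponents are nonnegative. Hence $\phi$ extends to the closed square, with value $0$ or $1$ at each corner. If $\phi(0,1)=\phi(1,0)=1$, then $\phi$ is constant. In every case, therefore,
\[
\phi(0,1)+\phi(1,0)-\phi(1,1)\le1 .
\]
The same combination of values of the right-hand side is $3+2-1=4$. Thus $n\ge4$.
\end{proof}

\section{Concluding remarks}\label{cr}

By Theorems \ref{main2} and \ref{bkk}, the minimal length of a dissection is the number of solutions of Nahm's equations with generic parameters. The two products in \eqref{ram} thus correspond to the two roots of $X+a^{-2}X^2=1$, and the $s$ products in \eqref{dk} to the roots of $X+a^{-s}X^s=1$.

Our results answer Bouwknegt's three questions for the theta function identity attached to a positive definite matrix. We have not treated the finite identities by which he defines Durfee systems. It does follow from \cite[Corollary 5.2]{bouwknegt} that a Durfee system for a positive definite matrix $A$ with nonnegative integer entries has length at least $N(A)$. We leave the following problems open.

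\medskip\noindent
(1) Theorem \ref{main2} concerns the series \eqref{FG} with $\alpha\in L$. These include all the series in the dissections of \cite{dk} and \cite{bouwknegt}. Does the lower bound $N(A)$ persist if $\alpha$ may be any vector in $\C^r$?

\medskip\noindent
(2) What is the least length of a subtraction-free dissection? It lies between $N(A)$ and $[L:\Z^r]\det(\mathbf1+A)$, the length of \eqref{basic}. Corollary \ref{large} and Proposition \ref{counter} show that the lower bound is attained for some matrices and not for others.

\begin{thebibliography}{99}

\bibitem{andrews71} G.~E.~Andrews, \emph{Generalizations of the Durfee square}, J. London Math. Soc. (2) \textbf{3} (1971), 563--570.

\bibitem{yesto} G.~E.~Andrews, \emph{Partitions: Yesterday and Today}, New Zealand Mathematical Society, Wellington, 1979.

\bibitem{bernstein} D.~N.~Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. \textbf{9} (1975), 183--185.

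\bibitem{bouwknegt} P.~Bouwknegt, \emph{Multipartitions, generalized Durfee squares and affine Lie algebra characters}, J. Aust. Math. Soc. \textbf{72} (2002), 395--408.

\bibitem{ce} J.~F.~Canny and I.~Z.~Emiris, \emph{A subdivision-based algorithm for the sparse resultant}, J. ACM \textbf{47} (2000), 417--451.

\bibitem{divizio} L.~Di Vizio, \emph{Arithmetic theory of $q$-difference equations: the $q$-analogue of Grothendieck--Katz's conjecture on $p$-curvatures}, Invent. Math. \textbf{150} (2002), 517--578.

\bibitem{dk} A.~Dixit and G.~Kumar, \emph{The Rogers--Ramanujan dissection of a theta function}, Math. Ann. \textbf{393} (2025), 667--696; arXiv:2411.06412.

\bibitem{esterov} A.~Esterov, \emph{Galois theory for general systems of polynomial equations}, Compos. Math. \textbf{155} (2019), 229--245.

\bibitem{eg} J.-H.~Evertse and K.~Gy\H{o}ry, \emph{Unit Equations in Diophantine Number Theory}, Cambridge University Press, 2015.

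\bibitem{hs} B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems}, Math. Comp. \textbf{64} (1995), 1541--1555.

\bibitem{ps} P.~Pedersen and B.~Sturmfels, \emph{Mixed monomial bases}, in: Algorithms in Algebraic Geometry and Applications, Progr. Math. \textbf{143}, Birkh\"auser, 1996, 307--316.

\bibitem{lnb} S.~Ramanujan, \emph{The Lost Notebook and Other Unpublished Papers}, Narosa, New Delhi, 1988.

\bibitem{stw} H.~Samelson, R.~M.~Thrall and O.~Wesler, \emph{A partition theorem for Euclidean $n$-space}, Proc. Amer. Math. Soc. \textbf{9} (1958), 805--807.

\bibitem{zagier} D.~Zagier, \emph{The dilogarithm function}, in: Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 3--65.

\bibitem{zhou} N.~H.~Zhou, \emph{Theta functions and transformations of bilateral basic hypergeometric series}, arXiv:2605.05094 (2026).

\end{thebibliography}
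\end{document}
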